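\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,palatino,esint,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\mosc}{\operatorname{mosc}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\supp}{\operatorname{spt}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Cb}{C^k_{\vec b}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
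\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Multilinear commutators in the full range]{Off-diagonal estimates for multilinear commutators in the full quasi-Banach range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a non-degenerate bilinear Calder\'on-Zygmund operator $T$ and a complex function $b$, we characterize the boundedness of $[b,T]_1:L^{p_1}\times L^{p_2}\to L^r$ for all $1<p_1,p_2<\infty$ and all $0<r<\infty$. This settles a problem of Oikari. The condition $b\in\dot L^s$, where $1/r=1/s+1/p_1+1/p_2$, is the correct one precisely when $1/r<1+1/p_2$. From this threshold on, only constants give bounded commutators. We also determine the super-diagonal weak type bounds, including the critical one. The results hold for every degree of multilinearity, for commutators of every order, and for the full commutator $\sum_i[b_i,T]_i$. Up to the threshold we obtain a two-weight characterization with genuinely multilinear weights and no $A_\infty$ assumption on the Bloom weight.
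\end{abstract}

\maketitle

\section{Introduction}

The norm of a commutator $[b,T]f=bTf-T(bf)$ measures the oscillation of $b$. This principle goes back to Nehari \cite{Neh} for the Hilbert transform and to Coifman, Rochberg and Weiss \cite{CRW} for the Riesz transforms. After the work of Janson \cite{Jan}, Uchiyama \cite{Uch} and Hyt\"onen \cite{Hyt}, it is known for non-degenerate Calder\'on-Zygmund operators and $1<p,r<\infty$ that $[b,T]:L^p\to L^r$ is bounded exactly when $b\in\BMO$, $b\in\dot C^{0,\alpha}$ or $b\in\dot L^s$, according as $r=p$, $r>p$ or $r<p$. Here
\[
\alpha=d\Big(\frac1p-\frac1r\Big),\qquad \frac1s=\frac1r-\frac1p,\qquad \|b\|_{\dot L^s}=\inf_{c\in\C}\|b-c\|_{L^s(\R^d)}.
\]

For the bilinear commutator
\[
[b,T]_1(f_1,f_2)=bT(f_1,f_2)-T(bf_1,f_2),\qquad [b,T]_1:L^{p_1}\times L^{p_2}\to L^r,
\]
targets with $r<1$ arise naturally. Put $1/p=1/p_1+1/p_2$. The exponents are called sub-diagonal, diagonal or super-diagonal according as $1/r$ is smaller than, equal to or larger than $1/p$. Following the diagonal results in \cite{Cha,GLW,Li}, Oikari \cite{Oik} obtained the three characterizations above for $r>1/2$, for complex $b$ and under a very weak non-degeneracy condition. In the super-diagonal case he had to assume $r\geq1$, and he asked what happens for $r<1$.

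Parts of the answer are known. Hyt\"onen, Li, Tao and Yang \cite{HLTY} note that $b\in\dot L^s$ is sufficient when $s>p_1'$, that is, when $1/r<1+1/p_2$. For $1/p_2<1/r<1+1/p_2$, Zeng \cite{Zen} states two-weight lower bounds which allow $r<1$. They require $b$ to be real-valued and the kernel to be large at points of the special form $(x,y,y)$. The weighted upper bounds in \cite{Zen} assume $p,r>1$ and an $A_\infty$ condition on the Bloom weight, and their off-diagonal quasi-Banach case is left open there. For higher order commutators, J.~Li and K.~Li \cite{LL} recently removed the restriction to real $b$ in the linear diagonal case, and they point out that their method has multilinear extensions.

We give the answer for all $r>0$. A fourth regime appears, and it begins while $r$ is still larger than $1/2$. The complete statements are Theorems \ref{thm:weighted}, \ref{thm:full}, \ref{thm:weak} and \ref{thm:rough}. In the setting of \cite{Oik} they give the following.

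\begin{thm}\label{thm:main}
Let $T$ be a non-degenerate bilinear Calder\'on-Zygmund operator, let $b\in L^1_{\loc}(\R^d;\C)$, $1<p_1,p_2<\infty$ and $0<r<\infty$. Then
\[
\|[b,T]_1\|_{L^{p_1}\times L^{p_2}\to L^r}\sim
\begin{cases}
\|b\|_{\dot C^{0,\alpha}}, &\text{if }\ \frac1r<\frac1p,\\[2pt]
\|b\|_{\BMO}, &\text{if }\ \frac1r=\frac1p,\\[2pt]
\|b\|_{\dot L^s}, &\text{if }\ \frac1p<\frac1r<1+\frac1{p_2},
\end{cases}
\]
and if $\frac1r\geq1+\frac1{p_2}$, then $[b,T]_1$ is bounded if and only if $b$ is constant.

In the super-diagonal case, $[b,T]_1$ is bounded into $L^{r,\infty}$ if and only if $b\in\dot L^{s,\infty}$, $b\in\dot L^s$ or $b$ is constant, according as $\frac1r$ is smaller than, equal to or larger than $1+\frac1{p_2}$. The same holds for $[b,T]_2$ with $p_1$ and $p_2$ interchanged.
\end{thm}

We prove this for $n$-linear operators and for all iterates of the full commutator $\sum_i[b_i,T]_i$, whose diagonal lower bound was studied for homogeneous kernels in \cite{WZT}. In particular, the terms of this sum cannot cancel in norm. Some of the exponents $p_j$ may be infinite. For commutators in a single slot, the lower bounds also hold for every non-zero rough kernel.

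Up to the threshold we work with two weights, in the spirit of Bloom \cite{Blo}. The linear off-diagonal theory is in \cite{HOS,HLS,LLO}, and the multilinear diagonal theory in \cite{Li}. Theorem \ref{thm:weighted} supplies the quasi-Banach range missing from \cite{Zen}. It also dispenses with the $A_\infty$ assumption on the Bloom weight made in \cite{Li,Zen}. This weight need not even be locally integrable, and we therefore measure oscillation by medians.

Our lower bounds use neither duality in the target space nor a weak factorization. As $x$ varies, the functions $y\mapsto(b(x)-b(y))^k$ stay in a space of dimension at most $k+1$. Hence $k+1$ test functions detect all of them, and one of these makes the commutator pointwise large on a fixed portion of a cube. Duality in the span of the powers of $b$ is also used, in a different way, in \cite{LL}. Pointwise bounds can be added over many cubes for every $r>0$. The use of random signs over a sparse collection for this purpose comes from \cite{Hyt}, and the use of median oscillations in lower bounds from \cite{LOR19}.

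\section{Definitions and preliminaries}

\subsection{Basic notation}
Cubes in $\R^d$ have sides parallel to the axes. We write $\ell(Q)$ for the side length, $AQ$ for the concentric dilate, $\ave{f}_Q=\fint_Qf$ for the average, and $M$ for the Hardy-Littlewood maximal operator over cubes. The subscript in $L^\infty_c$ and $L^1_c$ indicates compact support. Implicit constants may depend on the dimension, the exponents, the operator and the constants of the weights, but not on the symbols $b_j$.

Throughout, $n,k\geq1$ are integers, $0<r<\infty$, $1\leq p_j\leq\infty$, and
\[
\frac1p=\sum_{j=1}^n\frac1{p_j}>0.
\]
We define $\alpha$ when $r\geq p$, and $s$ when $r<p$, by
\[
k\alpha=d\Big(\frac1p-\frac1r\Big),\qquad \frac ks=\frac1r-\frac1p.
\]
The position of $r$ relative to the threshold of the $i$th slot is measured by
\begin{equation}\label{eq:theta}
\theta_i=1+\sum_{j\neq i}\frac1{p_j}-\frac1r=\frac1{p_i'}+\frac1p-\frac1r.
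\end{equation}
We use the norm $\|b\|_{\dot C^{0,\alpha}}=\sup_Q\ell(Q)^{-\alpha}\ave{|b-\ave{b}_Q|}_Q$, which is the $\BMO$ norm for $\alpha=0$. We also set $\|b\|_{\dot L^{s,\infty}}=\inf_c\|b-c\|_{L^{s,\infty}}$. Finally, $\|b\|_{\const}$ is $0$ if $b$ is almost everywhere constant and $\infty$ otherwise.

\subsection{Multilinear singular integrals}
Let $\rho=\rho(x,\vec y)=\sum_{j=1}^n|x-y_j|$. A function $K(x,\vec y)$ on $\{\rho>0\}$ is a Calder\'on-Zygmund kernel if $|K|\lesssim\rho^{-nd}$, and if moving any one of the $n+1$ variables by $h$, with $|h|\leq\frac12\max_j|x-y_j|$, changes $K$ by at most $\omega(|h|/\rho)\rho^{-nd}$. Here $\omega$ is increasing and subadditive, and $\int_0^1\omega(t)\ud t/t<\infty$.

An $n$-linear Calder\'on-Zygmund operator (CZO) is an operator $T$ which is bounded from $L^{q_1}\times\dots\times L^{q_n}$ to $L^q$ for some $1<q_j<\infty$ with $1/q=\sum_j1/q_j$, and which satisfies
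\begin{equation}\label{eq:Trep}
T(\vec f)(x)=\int K(x,\vec y)\prod_{j}f_j(y_j)\ud\vec y\qquad\text{for a.e. }x\notin\bigcap_j\supp f_j
\end{equation}
for such a kernel and all $f_j\in L^\infty_c$. Every CZO extends to a bounded operator
\begin{equation}\label{eq:endpoint}
T:L^1\times\dots\times L^1\to L^{1/n,\infty},
\end{equation}
see \cite{GT}, and \cite{LZ,DHL} for Dini kernels. By truncating the functions, \eqref{eq:Trep} extends to $f_j\in L^1_c$.

A rough kernel is a function of the form
\[
K(x,\vec y)=K_\Omega(x-y_1,\dots,x-y_n),\qquad K_\Omega(\vec z)=\frac{\Omega(\vec z/|\vec z|)}{|\vec z|^{nd}},\qquad\Omega\in L^1(\mathbb S^{nd-1}).
\]

\subsection{Non-degeneracy}
We use the notion introduced in \cite{Oik}.

\begin{defn}
A Calder\'on-Zygmund kernel is non-degenerate in the slot $i$ if for all $y_i\in\R^d$ and $R>0$ there are points $x$ and $y_j$, $j\neq i$, with
\[
\rho(x,\vec y)\geq R,\qquad |K(x,\vec y)|\gtrsim R^{-nd}.
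\]
It is non-degenerate if this holds in every slot. The same terms apply to a CZO with this kernel. A rough kernel is non-degenerate if $\Omega\neq0$ in $L^1$.
\end{defn}

\subsection{Commutators}
Let $\vec b=(b_1,\dots,b_n)$ with $b_j\in L^k_{\loc}(\R^d;\C)$, and set
\[
[\vec b,T]=\sum_{i=1}^n[b_i,T]_i,\qquad [b_i,T]_i(\vec f)=b_iT(\vec f)-T(f_1,\dots,b_if_i,\dots,f_n).
\]
We write $\Cb$ for the result of applying $[\vec b,\,\cdot\,]$ to $T$ a total of $k$ times. The usual $k$th order commutator in the first slot corresponds to $\vec b=(b,0,\dots,0)$. Explicitly,
\begin{equation}\label{eq:expand}
\Cb(\vec f)=\sum_{l_0+\dots+l_n=k}\frac{(-1)^{k-l_0}k!}{l_0!\cdots l_n!}\Big(\sum_jb_j\Big)^{l_0}T(b_1^{l_1}f_1,\dots,b_n^{l_n}f_n).
\end{equation}
By \eqref{eq:endpoint} this is defined for all $f_j\in L^\infty_c$, and all operator norms are taken over such functions. Adding constants to the $b_j$ does not change $\Cb$. The operator $U=\Cb$ satisfies
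\begin{equation}\label{eq:rep}
U(\vec f)(x)=\int B(x,\vec y)K(x,\vec y)\prod_jf_j(y_j)\ud\vec y\qquad\text{for a.e. }x\notin\bigcap_j\supp f_j,
\end{equation}
where
\[
B(x,\vec y)=\Big(\sum_{j=1}^n\big(b_j(x)-b_j(y_j)\big)\Big)^k.
\]

\subsection{Weights and sparse collections}
A weight is a measurable function $\mu:\R^d\to(0,\infty)$, not necessarily locally integrable. If $\log\mu\in L^1_{\loc}$, we denote its geometric means by
\[
\mu_Q=\exp\ave{\log\mu}_Q.
\]
These respect products and powers. We have $\mu\in A_\infty$ if and only if $\ave\mu_Q\sim\mu_Q$ for all cubes \cite{Hru}. In that case $\log\mu\in\BMO$, and for $E\subset Q$ each of the ratios $\mu(E)/\mu(Q)$ and $|E|/|Q|$ is bounded by a constant times a positive power of the other.

A collection $\scrS$ of cubes is $\delta$-sparse if its cubes $Q$ have pairwise disjoint subsets of measure at least $\delta|Q|$. Within a dyadic lattice, this is equivalent to the Carleson condition $\sum_{P\in\scrS,P\subset Q}|P|\leq\delta^{-1}|Q|$, see \cite{LN}. For such a dyadic collection, the operator $f\mapsto\sum_{Q\in\scrS}\ave f_Q1_Q$ is bounded on $L^q$, and hence on $L^{q,\infty}$, for $1<q<\infty$. If $\mu\in A_\infty$, then
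\begin{align}
\Big\|\mu(Q)^{-1/q'}\int_Q|h|\mu\Big\|_{\ell^q(\scrS)}&\lesssim\|h\|_{L^q(\mu)},&&1<q\leq\infty,\label{eq:carl1}\\
\Big\|\sum_{Q\in\scrS}a_Q1_Q\Big\|_{L^r(\mu)}&\lesssim\big\|a_Q\mu(Q)^{1/r}\big\|_{\ell^r(\scrS)},&&0<r<\infty.\label{eq:carl2}
\end{align}
Indeed, the disjoint subsets have $\mu$-measure $\gtrsim\mu(Q)$, so \eqref{eq:carl1} follows from the dyadic maximal theorem for $\mu$. The bound \eqref{eq:carl2} is dual to \eqref{eq:carl1} when $r>1$, and it follows from the subadditivity of $t\mapsto t^r$ when $r\leq1$.

\subsection{Median oscillation}
For a measurable $b:\R^d\to\C$, let $\mosc(b;Q)$ be the least $\tau\geq0$ for which there is $c\in\C$ with
\[
|\{x\in Q:|b(x)-c|>\tau\}|\leq2^{-d-2}|Q|.
\]
The least value exists: along a minimizing sequence the constants $c$ are bounded, and Fatou's lemma applies to a convergent subsequence. We fix a corresponding constant $c_Q=c_Q(b)$. The definition gives, for all $c\in\C$,
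\begin{equation}\label{eq:cheb}
\mosc(b;Q)^k\lesssim\frac1{|Q|}\int_G|b-c|^k\qquad\text{if }G\subset Q,\quad|Q\setminus G|\leq2^{-d-3}|Q|.
\end{equation}

\begin{defn}
Let $\log\nu\in L^1_{\loc}$. We set
\[
M^\#_\nu b=\sup_Q\frac{\mosc(b;Q)}{\nu_Q}1_{\operatorname{int}Q},\qquad
\|b\|_{X_\nu}=\begin{cases}\displaystyle\sup_Q\frac{\mosc(b;Q)}{\nu_Q\,\ell(Q)^\alpha},&r\geq p,\\[10pt]
\|M^\#_\nu b\|_{L^s},&r<p.\end{cases}
\]
\end{defn}

\begin{lem}\label{lem:select}
Let $o_Q=\mosc(b;Q)/\nu_Q$ and $0<s<\infty$. With $\scrS$ ranging over the finite $\frac12$-sparse collections,
\[
\|M^\#_\nu b\|_{L^s}^s\sim\sup_\scrS\sum_{Q\in\scrS}o_Q^s|Q|,\qquad
\|M^\#_\nu b\|_{L^{s,\infty}}^s\sim\sup_{\scrS,\,t>0}t^s\sum_{Q\in\scrS,\ o_Q>t}|Q|.
\]
\end{lem}

\begin{proof}
The bounds $\gtrsim$ follow from sparseness. For the converse we use a selection as in \cite{CF}. By the Lindel\"of property and monotone convergence, we may restrict the supremum in $M^\#_\nu b$ to finitely many cubes. List them in decreasing order of $o_Q$, and keep a cube if at least half of it lies outside the cubes kept earlier. The kept cubes form a $\frac12$-sparse collection. Let $H_t$ be the union of the kept cubes with $o_Q>t$. Every listed cube with $o_Q>t$ lies in $\{M1_{H_t}\geq\frac12\}$, a set of measure $\lesssim|H_t|$. Both claims follow.
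\end{proof}

The next lemma combines Lerner's local oscillation formula \cite{Ler10} with the enlargement of sparse collections in \cite[Lemma 5.1]{LOR17}. For a dyadic collection $\scrF$ and $Q\in\scrF$, we write $\ch^g(Q)$ for the $g$th generation of $\scrF$ below $Q$, starting from $\ch^0(Q)=\{Q\}$.

\begin{lem}\label{lem:stop}
Let $\scrS$ be a finite $\delta$-sparse collection in a dyadic lattice and let $b$ be measurable. There is a sparse collection $\scrF\supset\scrS$ in the same lattice, with a constant depending only on $\delta$, such that for all $Q\in\scrF$
\begin{equation}\label{eq:formula}
|b-c_Q|1_Q\leq2\sum_{g\geq0}\sum_{P\in\ch^g(Q)}\mosc(b;P)1_P\qquad\text{a.e.}
\end{equation}
Moreover, for each $\mu\in A_\infty$ there is $c=c(\mu,\delta)>0$ such that
\begin{equation}\label{eq:decay}
\sum_{P\in\ch^g(Q)}\mu(P)\lesssim2^{-cg}\mu(Q),\qquad Q\in\scrF,\quad g\geq0.
\end{equation}
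\end{lem}

\begin{proof}
Let $Z_Q=\{x\in Q:|b-c_Q|>\mosc(b;Q)\}$. Define the children of $Q$ to be the maximal dyadic cubes $P\subsetneq Q$ such that $P\in\scrS$ or $|P\cap Z_Q|>2^{-d-1}|P|$. They cover $Z_Q$ up to a null set, and those of the second kind have total measure at most $|Q|/2$. Let $\scrF$ consist of the maximal cubes of $\scrS$ and all their descendants. Then $\scrS\subset\scrF$. The finite sums $\Sigma_m=\sum_{g\leq m}\sum_{P\in\ch^g(Q)}|P|$ satisfy
\[
\Sigma_m\leq|Q|+\delta^{-1}|Q|+\tfrac12\Sigma_m.
\]
Hence $\scrF$ is Carleson with constant $\Lambda=2+2/\delta$.

The unions of successive generations decrease, so the $g$th one has measure at most $\Lambda|Q|/(g+1)$. Iterating this with a fixed $g\geq2\Lambda$ gives \eqref{eq:decay} for Lebesgue measure, and thus for $\mu\in A_\infty$.

If $P$ is a child of $Q$, then maximality gives $|P\cap Z_Q|\leq|P|/2$. So $P$ has a point outside $Z_Q\cup Z_P$, and $|c_P-c_Q|\leq\mosc(b;P)+\mosc(b;Q)$. Almost every $x\in Q$ lies in a last descendant $P$ and outside $Z_P$. Summing along the chain from $Q$ to $P$ gives \eqref{eq:formula}.
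\end{proof}

For $\nu=1$ we recover the classical spaces. This is well known, compare \cite{Str}, and we include the short argument.

\begin{lem}\label{lem:classical}
If $r\geq p$, then $\|b\|_{X_1}\sim\|b\|_{\dot C^{0,\alpha}}$. If $1<s<\infty$ and $Z\in\{L^s,L^{s,\infty}\}$, then $\|M^\#_1b\|_Z\sim\inf_c\|b-c\|_Z$.
\end{lem}

\begin{proof}
The bounds $\lesssim$ follow from $\mosc(b;Q)\lesssim\ave{|b-c|}_Q$ and the maximal theorem. For the converse, apply Lemma \ref{lem:stop} to $\scrS=\{Q\}$. Integrating \eqref{eq:formula} gives the first claim. Since $\mosc(b;P)\leq\ave{M^\#_1b}_P$ and sparse operators are bounded on $Z$, we also get
\[
\|(b-c_Q)1_Q\|_Z\lesssim\|M^\#_1b\|_Z.
\]
Let $Q$ increase to $\R^d$. If the right side is finite, the constants $c_Q$ stay bounded. Fatou's lemma along a convergent subsequence finishes the proof.
\end{proof}

\section{Pointwise testing of commutators}\label{sec:test}

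In this section we assume one of the following.
\begin{enumerate}[(a)]
\item $K$ is a Calder\'on-Zygmund kernel that is non-degenerate in the first slot.
\item $K$ is a non-degenerate rough kernel and $b_2=\dots=b_n=0$.
\end{enumerate}
We let $U$ be any $n$-linear map from $(L^\infty_c)^n$ to measurable functions that satisfies \eqref{eq:rep}. In case (b) the integral in \eqref{eq:rep} converges absolutely for almost every such $x$, as one sees by integrating locally in $x$ and leaving $y_1$ to the last. We estimate $b_1$; the other slots are symmetric.

The first lemma is essentially from \cite{Hyt,Oik}.

\begin{lem}\label{lem:cubes}
For every $\eps>0$ there is $A\geq1$ with the following property. Each cube $Q=Q^1$ has translates $Q^0,Q^2,\dots,Q^n\subset AQ$, with $Q^0$ at a positive distance from at least one $Q^j$, and there is $\kappa\in\C$ with $|\kappa|\gtrsim_\eps|Q|^{-n}$, such that $\mathcal E=|K/\kappa-1|$ satisfies
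\begin{align*}
&\mathcal E\leq\eps\quad\text{on }Q^0\times\dots\times Q^n&&\text{in case \textup{(a)}},\\
&\fint_{Q^0\times Q^2\times\dots\times Q^n}\mathcal E(x,\vec y)\ud x\ud y_2\cdots\ud y_n\leq\eps\quad\text{for all }y_1\in Q&&\text{in case \textup{(b)}}.
\end{align*}
\end{lem}

\begin{proof}
Let $R=\Lambda\ell(Q)$ with $\Lambda$ large. In case (a), apply non-degeneracy with $y_1$ the centre of $Q$. Let $\kappa$ be the value of $K$ at the resulting point, and centre the cubes at its coordinates. The size bound forces $\rho\sim R$ at this point, and hence on the product of the cubes. Moving one variable at a time gives $\mathcal E\lesssim\omega(C/\Lambda)$ there, which tends to $0$ as $\Lambda\to\infty$.

In case (b), fix a Lebesgue point $\vec z\neq0$ of $K_\Omega$ with $K_\Omega(\vec z)\neq0$. Set $Q^0=Q+Rz_1$, $Q^j=Q^0-Rz_j$ and $\kappa=R^{-nd}K_\Omega(\vec z)$. For fixed $y_1$, the map $(x,y_2,\dots,y_n)\mapsto(x-y_j)_{j=1}^n$ preserves measure. By homogeneity, the average in question is at most
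\[
2^{nd}\fint_{\vec z+[-1/\Lambda,1/\Lambda]^{nd}}\Big|\frac{K_\Omega}{K_\Omega(\vec z)}-1\Big|,
\]
which also tends to $0$. In both cases the claims on the positions of the cubes hold for large $\Lambda$, with $A\sim\Lambda$.
\end{proof}

From now on we fix
\[
D=(k+1)^n,\qquad\gamma=\frac1{2D},\qquad\eps=\frac1{2^{n+1}D},
\]
together with the constant $A$ and the cubes $Q^j$ given by Lemma \ref{lem:cubes}.

\begin{prop}\label{prop:local}
Let $Q$ be a cube and let $0\leq h_1\in L^\infty$ vanish outside $Q$. For $j\geq2$, let $h_j=1_{G_j}$ with $G_j\subset Q^j$ and $|G_j|\geq|Q|/2$. Then there are functions $|f_j|\leq h_j$ and a set $E\subset Q^0$ with $|E|\geq\gamma|Q|$ such that
\begin{equation}\label{eq:local}
|U(\vec f)(x)|\gtrsim\frac1{|Q|}\inf_{c\in\C}\int|b_1-c|^kh_1,\qquad x\in E.
\end{equation}
The function $f_1$ belongs to a list of at most $k+1$ functions which depends on $b_1$ and $h_1$, but not on $Q$ or the sets $G_j$.
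\end{prop}

\begin{proof}
We may assume $h_1\neq0$. Let $V_j$ be the span of $1,b_j,\dots,b_j^k$ in $L^1(h_j\ud y)$. By Auerbach's lemma, $V_j$ has a basis $(\psi_{j,l})_l$ of unit vectors whose coordinate functionals have norm one. By the Hahn-Banach theorem, these functionals have the form $\psi\mapsto\int\psi\varphi_{j,l}h_j$ with $|\varphi_{j,l}|\leq1$. Set
\[
f_{j,l}=\varphi_{j,l}h_j,\qquad W_j=h_j\sum_l|\psi_{j,l}|,\qquad\text{so that }\int W_j\leq k+1.
\]
The functions $f_{1,l}$ form the list in the statement.

For each $x$, the function $B(x,\cdot)$ lies in $V_1\otimes\dots\otimes V_n$. Its coordinates in the product basis are
\[
\lambda_{\vec l}(x)=\int B(x,\vec y)\prod_jf_{j,l_j}(y_j)\ud\vec y,
\]
and there are at most $D$ of them. With $m(x)=\max_{\vec l}|\lambda_{\vec l}(x)|$, we therefore have
\begin{equation}\label{eq:envelope}
|B(x,\vec y)|\prod_jh_j(y_j)\leq m(x)\prod_jW_j(y_j)\qquad\text{for a.e. }\vec y.
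\end{equation}
As a function of $y_1$ alone, $B$ has the form $(c-b_1(y_1))^k$. Integrating \eqref{eq:envelope}, first in $y_1$, gives
\begin{equation}\label{eq:mlower}
Dm(x)\geq\Big(\frac{|Q|}2\Big)^{n-1}\inf_c\int|b_1-c|^kh_1.
\end{equation}

By \eqref{eq:rep} and \eqref{eq:envelope}, for almost every $x\in Q^0$ and every $\vec l$,
\[
\big|\kappa^{-1}U(f_{1,l_1},\dots,f_{n,l_n})(x)-\lambda_{\vec l}(x)\big|\leq m(x)J(x),
\]
where $J(x)=\int\mathcal E(x,\vec y)\prod_jW_j(y_j)\ud\vec y$. In case (a) we have $J\leq D\eps$. In case (b), the spaces $V_j$ with $j\geq2$ consist of constants, so that $W_j=1_{G_j}/|G_j|\leq2/|Q|$. In both cases
\[
\ave{J}_{Q^0}\leq2^{n-1}D\eps=\tfrac14.
\]
Thus $J\leq\frac12$ on at least half of $Q^0$. On a subset $E$ of this half with $|E|\geq\gamma|Q|$, the maximum $m(x)$ is attained at one and the same $\vec l$. For $f_j=f_{j,l_j}$ we get $|U(\vec f)|\geq|\kappa|m/2$ on $E$, and \eqref{eq:mlower} gives \eqref{eq:local}.
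\end{proof}

Two simple lemmas allow us to use Proposition \ref{prop:local} on many cubes at once.

\begin{lem}\label{lem:overlap}
Let $\scrS$ be a finite $\frac12$-sparse collection and let $\delta>0$. There are sets $G_Q\subset AQ$ with $|AQ\setminus G_Q|\leq\delta|Q|$ and $\sum_{Q\in\scrS}1_{G_Q}\lesssim_\delta1$.
\end{lem}

\begin{proof}
Let $N_Q$ be the sum of $1_{AP}$ over the cubes $P\in\scrS$ with $\ell(P)\leq\ell(Q)$. If such an $AP$ meets $AQ$, then $P\subset3AQ$. By sparseness, $\int_{AQ}N_Q\leq C|Q|$ with $C=2(3A^2)^d$. So $G_Q=AQ\cap\{N_Q\leq C/\delta\}$ has the required measure. Given $x$, let $Q$ be a largest cube with $x\in G_Q$. Then $\sum_P1_{G_P}(x)\leq N_Q(x)\leq C/\delta$.
\end{proof}

\begin{lem}\label{lem:signs}
Let $S$ be an $m$-linear map with values in measurable functions, let $f_{j,Q}$ be finitely many arguments, and let $F_j=\sum_Q\epsilon_{j,Q}f_{j,Q}$ with signs $\epsilon_{j,Q}=\pm1$. For $Y\in\{L^r,L^{r,\infty}\}$,
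\[
\Big\|\max_Q|S(f_{1,Q},\dots,f_{m,Q})|\Big\|_Y\leq2^{m/r}\max_\epsilon\|S(F_1,\dots,F_m)\|_Y.
\]
\end{lem}

\begin{proof}
Fix $x$, $Q$, and all signs other than $\epsilon_{1,Q},\dots,\epsilon_{m,Q}$. The average of $\epsilon_{1,Q}\cdots\epsilon_{m,Q}S(\vec F)(x)$ over the $2^m$ remaining choices is $S(\vec f_Q)(x)$. Hence at least one choice has $|S(\vec F)(x)|\geq|S(\vec f_Q)(x)|$. For independent uniform signs and all $t>0$, it follows that
\[
\big|\big\{\max_Q|S(\vec f_Q)|>t\big\}\big|\leq2^m\,\E\,\big|\big\{|S(\vec F)|>t\big\}\big|.
\]
This gives the claim for both spaces.
\end{proof}

\begin{prop}\label{prop:lower}
Let $w_1,\dots,w_n,\nu$ be weights with logarithms in $\BMO$, and let $w=\prod_jw_j$. Suppose that $Y\in\{L^r,L^{r,\infty}\}$ and
\[
\|U(\vec f)w\nu^{-k}\|_Y\leq N\prod_j\|f_jw_j\|_{L^{p_j}},\qquad f_j\in L^\infty_c.
\]
If $r\geq p$ or $Y=L^r$, then $\|b_1\|_{X_\nu}^k\lesssim N$. If $r<p$ and $Y=L^{r,\infty}$, then $\|M^\#_\nu b_1\|_{L^{s,\infty}}^k\lesssim N$.
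\end{prop}

\begin{proof}
Write $o_Q=\mosc(b_1;Q)/\nu_Q$, and let $\scrS$ be a finite $\frac12$-sparse collection of cubes with $o_Q>0$. Put $\delta=\min(\gamma/2,2^{-d-3})$. Take the sets $G_Q$ of Lemma \ref{lem:overlap} for the parameter $\delta/2$. By the $\BMO$ assumption and Chebyshev's inequality, we can shrink them so that
\[
|AQ\setminus G_Q|\leq\delta|Q|,\qquad w_j\sim(w_j)_Q\ \text{ and }\ \nu\sim\nu_Q\ \text{ on }G_Q.
\]

Apply Proposition \ref{prop:local} with $h_j=1_{Q^j\cap G_Q}$ for $j=1,\dots,n$. Set $E_Q=E\cap G_Q$, so that $|E_Q|\geq\gamma|Q|/2$. Given numbers $a_Q>0$, multiply the $j$th test function by $a_Q^{p/p_j}/(w_j)_Q$ and call the result $f_{j,Q}$. By \eqref{eq:local} and \eqref{eq:cheb},
\[
|f_{j,Q}|w_j\lesssim a_Q^{p/p_j}1_{G_Q},\qquad|U(\vec f_Q)|w\nu^{-k}\gtrsim a_Qo_Q^k1_{E_Q}.
\]
Lemma \ref{lem:signs} and the bounded overlap of the sets $G_Q$ now give
\begin{equation}\label{eq:master}
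\Big\|\sum_{Q\in\scrS}a_Qo_Q^k1_{E_Q}\Big\|_Y\lesssim\Big\|\max_{Q\in\scrS}a_Qo_Q^k1_{E_Q}\Big\|_Y\lesssim N\Big(\sum_{Q\in\scrS}a_Q^p|Q|\Big)^{1/p}.
\end{equation}

For a single cube, this reads $o_Q^k\lesssim N|Q|^{1/p-1/r}$, which is the claim for $r\geq p$.

Let $r<p$ and $Y=L^r$. Choose $a_Q=o_Q^{s/p}$, so that $(a_Qo_Q^k)^r=a_Q^p=o_Q^s$. Then $\Sigma=\sum_\scrS o_Q^s|Q|$ satisfies $\Sigma^{1/r}\lesssim N\Sigma^{1/p}$, that is, $\Sigma^{k/s}\lesssim N$.

Let $r<p$ and $Y=L^{r,\infty}$. Keep only the cubes with $o_Q>t$ and choose $a_Q=1$. This gives $t^k(\sum_{o_Q>t}|Q|)^{k/s}\lesssim N$. In the last two cases we conclude by Lemma \ref{lem:select}.
\end{proof}

\section{The case \texorpdfstring{$\theta_i>0$}{theta>0}}

In this section $1<p_j\leq\infty$. By \eqref{eq:theta}, the condition $\theta_i>0$ covers the sub-diagonal, the diagonal, and the part $s>kp_i'$ of the super-diagonal. Given weights $w_1,\dots,w_n$ and $\nu$, we write
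\[
w=\prod_jw_j,\quad v=w^p,\quad u=(w\nu^{-k})^r,\quad\sigma_j=w_j^{-p_j'},\quad\eta_i=(\nu^k/w_i)^{1/\theta_i},
\]
and we consider the conditions
\begin{align}
&\sup_Q\ave v_Q^{1/p}\prod_j\ave{\sigma_j}_Q^{1/p_j'}<\infty,\label{eq:W}\\
&\sup_Q\ave u_Q^{1/r}\ave{\eta_i}_Q^{\theta_i}\prod_{j\neq i}\ave{\sigma_j}_Q^{1/p_j'}<\infty.\label{eq:Wi}
\end{align}
The first is the multilinear $A_{\vec p}$ condition of \cite{LOPTT}. For $\theta_i\leq1$, the second is the same condition with $w_i$ replaced by $w_i\nu^{-k}$ and $p_i$ replaced by $(1/\theta_i)'$. These are the two Muckenhoupt conditions of \cite{Li,Zen}. An example in \cite{Li} shows that they allow $\nu(x)=|x|^{-1}$ on $\R$.

\begin{thm}\label{thm:weighted}
Let $1<p_j\leq\infty$, $p<\infty$ and $0<r<\infty$. Let $\emptyset\neq I\subset\{1,\dots,n\}$, and let $b_j\in L^k_{\loc}(\R^d;\C)$ with $b_j=0$ for $j\notin I$. Assume \eqref{eq:W}, and assume that $\theta_i>0$ and \eqref{eq:Wi} holds for each $i\in I$. If $T$ is a CZO, then the best constant $N$ in
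\[
\|\Cb(\vec f)w\nu^{-k}\|_{L^r}\leq N\prod_j\|f_jw_j\|_{L^{p_j}}
\]
satisfies $N\lesssim\sum_{i\in I}\|b_i\|_{X_\nu}^k$. If $T$ is non-degenerate in each slot $i\in I$, then
\[
N\sim\sum_{i\in I}\|b_i\|_{X_\nu}^k.
\]
\end{thm}

We need the sparse domination of \cite{Ler16,LOR17,Li} with the constants $c_Q$ in place of averages, so we recall its proof. For a cube $Q$, let
\[
\mathcal A_{i,Q}=\Big(\ave{|b_i-c_Q(b_i)|^k|f_i|}_Q+|b_i-c_Q(b_i)|^k\ave{|f_i|}_Q\Big)\prod_{j\neq i}\ave{|f_j|}_Q\,1_Q.
\]

\begin{lem}\label{lem:sparse}
Let $T$ be a CZO and let $f_j\in L^\infty_c$ be supported in a cube $Q_0$. There is a $(2\cdot3^d)^{-1}$-sparse collection $\scrS$, contained in the union of $3^d$ dyadic lattices, such that
\[
|\Cb(\vec f)|\lesssim\sum_{i=1}^n\sum_{Q\in\scrS}\mathcal A_{i,Q}\qquad\text{a.e. on }Q_0.
\]
Likewise, for $f_j\in L^1_c$ supported in $Q_0$, there is such a collection with $|T(\vec f)|\lesssim\sum_{Q\in\scrS}\prod_j\ave{|f_j|}_Q1_Q$ a.e. on $Q_0$.
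\end{lem}

\begin{proof}
With $P$ ranging over the dyadic subcubes of $Q_0$, let
\[
\mathcal M_T(\vec g)(x)=\sup_{P\ni x}\|T(\vec g)-T(\vec g1_{3P})\|_{L^\infty(P)}.
\]
By the kernel bounds and the Dini condition, $T(\vec g)-T(\vec g1_{3P})$ varies by $\lesssim\prod_jMg_j(x)$ on $P$. Averaging over $P$ in $L^{1/(2n)}$ and using \eqref{eq:endpoint} for $T(\vec g1_{3P})$, we get
\[
\mathcal M_T(\vec g)\lesssim\prod_jMg_j+\big(M|T(\vec g)|^{1/(2n)}\big)^{2n}.
\]
Since $M$ is of weak type $(1,1)$ and bounded on $L^{2,\infty}$, the operator $\mathcal M_T$ also satisfies \eqref{eq:endpoint}.

Fix a dyadic $Q\subset Q_0$ and write $\tilde b_j=b_j-c_{3Q}(b_j)$. For each index $l$ in \eqref{eq:expand}, let $g^l_j=\tilde b_j^{\,l_j}f_j1_{3Q}$ and $a_l=\prod_j\ave{|g^l_j|}_{3Q}$. For large $C$, the set
\[
H=\bigcup_l\big\{x\in Q:|T(\vec g^{\,l})|+\mathcal M_T(\vec g^{\,l})>Ca_l\big\}
\]
has measure at most $2^{-d-2}|Q|$. Consider the maximal dyadic $P\subset Q$ with $|P\cap H|>2^{-d-1}|P|$. They cover $H$ up to a null set, have total measure at most $|Q|/2$, and each contains a point outside $H$. Expanding both commutators below by \eqref{eq:expand} with the symbols $\tilde b_j$, we obtain
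\[
|\Cb(\vec f1_{3Q})|1_Q\leq C'\sum_l\Big|\sum_j\tilde b_j\Big|^{l_0}a_l1_Q+\sum_P|\Cb(\vec f1_{3P})|1_P.
\]
Write $a_l$ as an average over $(3Q)^n$. A product of $k$ non-negative numbers is at most the sum of their $k$th powers, so the first term on the right is $\lesssim\sum_i\mathcal A_{i,3Q}$.

Iterating from $Q_0$ produces a $\frac12$-sparse collection of cubes $Q$. Their triples form $\scrS$, and they lie in $3^d$ lattices by the three lattice theorem \cite{LN}. The claim for $T$ is the same argument with $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Both \eqref{eq:W} and \eqref{eq:Wi} have the form $\prod_m\ave{\mu_m}_Q^{t_m}\lesssim1$, where $t_m>0$ and $\prod_m\mu_m^{t_m}=1$ pointwise. The positive parts of the functions $\log\mu_m$ are locally integrable, and so are the negative parts because $\sum_mt_m\log\mu_m=0$. The condition thus reads $\prod_m(\ave{\mu_m}_Q/(\mu_m)_Q)^{t_m}\lesssim1$. Each ratio is at least $1$ by Jensen's inequality, so each is bounded. Hence $u,v,\sigma_j,\eta_i\in A_\infty$, and $\log w_j,\log\nu\in\BMO$. The lower bound now follows from Proposition \ref{prop:lower}.

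For the upper bound we use Lemma \ref{lem:sparse} with arbitrarily large $Q_0$. By symmetry and monotone convergence, it suffices to assume $1\in I$ and to bound $\sum_{Q\in\scrS}\mathcal A_{1,Q}$ in $L^r(u)$, for a finite sparse collection $\scrS$ in one lattice. Write $b=b_1$, $\theta=\theta_1$, $\eta=\eta_1$, and enlarge $\scrS$ to the collection $\scrF$ of Lemma \ref{lem:stop}. All sequences below are indexed by $\scrF$. Since $\sum_gx_g\lesssim\sup_g(1+g)^2x_g$ for $x_g\geq0$, the bound \eqref{eq:formula} gives
\begin{equation}\label{eq:power}
|b-c_Q|^k1_Q\lesssim\sum_{g\geq0}(1+g)^{2k}\sum_{P\in\ch^g(Q)}\mosc(b;P)^k1_P.
\end{equation}

Let $1/t=\max(1/r-1/p,0)$ and
\[
\beta_Q=\frac{\mosc(b;Q)^k}{\nu_Q^k}|Q|^{1/r-1/p},\qquad F_{j,Q}=\ave{|f_j|}_Q(w_j)_Q|Q|^{1/p_j}.
\]
Note that $F_{j,Q}\sim\sigma_j(Q)^{-1/p_j'}\int_Q|f_j|$. Sparseness and \eqref{eq:carl1} give, respectively,
\begin{equation}\label{eq:seq}
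\|\beta\|_{\ell^t}\lesssim\|b\|_{X_\nu}^k,\qquad\|F_j\|_{\ell^{p_j}}\lesssim\|f_jw_j\|_{L^{p_j}}.
\end{equation}
The $A_\infty$ conditions give
\begin{equation}\label{eq:means}
u(Q)^{1/r}\sim|Q|^{1/r}\frac{w_Q}{\nu_Q^k},\qquad v(Q)^{1/p}\sim|Q|^{1/p}w_Q,\qquad\eta(Q)^\theta\sim|Q|^\theta\frac{\nu_Q^k}{(w_1)_Q}.
\end{equation}
We treat the two terms of $\mathcal A_{1,Q}$ separately. In both, H\"older's inequality for sequences applies because $1/t+1/p\geq1/r$.

\smallskip
\emph{The first term.} Let $\Gamma_Q=\eta(Q)^{-\theta}\int_Q|b-c_Q|^k|f_1|$ and $1/a=1/t+1/p_1$. By \eqref{eq:carl2}, \eqref{eq:means} and \eqref{eq:theta},
\begin{align*}
\Big\|\sum_Q\ave{|b-c_Q|^k|f_1|}_Q\prod_{j\geq2}\ave{|f_j|}_Q1_Q\Big\|_{L^r(u)}
&\lesssim\Big\|\Gamma\prod_{j\geq2}F_j\Big\|_{\ell^r}\\
&\leq\|\Gamma\|_{\ell^a}\prod_{j\geq2}\|F_j\|_{\ell^{p_j}}.
\end{align*}
Again by \eqref{eq:means}, $\mosc(b;P)^k\int_P|f_1|\sim\eta(P)^\theta\beta_PF_{1,P}$. So \eqref{eq:power} yields
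\[
\Gamma_Q\lesssim\sum_{g\geq0}(1+g)^{2k}\sum_{P\in\ch^g(Q)}\Big(\frac{\eta(P)}{\eta(Q)}\Big)^\theta\beta_PF_{1,P}.
\]
Here we use the assumption $\theta>0$: we have $1-1/a=\min(1/p_1',\theta)>0$, so that $1<a\leq\infty$ and $\theta a'\geq1$. By H\"older's inequality and \eqref{eq:decay}, the inner sum is
\[
\lesssim2^{-cg/a'}\|\beta F_1\|_{\ell^a(\ch^g(Q))}.
\]
For fixed $g$, the collections $\ch^g(Q)$, $Q\in\scrF$, have no cube in common. Hence $\|\Gamma\|_{\ell^a}\lesssim\|\beta F_1\|_{\ell^a}\leq\|\beta\|_{\ell^t}\|F_1\|_{\ell^{p_1}}$, and \eqref{eq:seq} gives the desired bound.

\smallskip
\emph{The second term.} Let $F_Q=\prod_jF_{j,Q}$, and let $P^{(g)}$ be the $g$th ancestor of $P$ in $\scrF$, when it exists. By \eqref{eq:means},
\[
\prod_j\ave{|f_j|}_Q\sim v(Q)^{-1/p}F_Q,\qquad\mosc(b;P)^ku(P)^{1/r}\sim\beta_Pv(P)^{1/p}.
\]
We insert \eqref{eq:power}, collect the coefficient of each $1_P$, and apply \eqref{eq:carl2}. This gives
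\[
\Big\|\sum_Q|b-c_Q|^k\prod_j\ave{|f_j|}_Q1_Q\Big\|_{L^r(u)}\lesssim\|\beta\Psi\|_{\ell^r}\leq\|\beta\|_{\ell^t}\|\Psi\|_{\ell^p},
\]
where
\[
\Psi_P=\sum_g(1+g)^{2k}\Big(\frac{v(P)}{v(P^{(g)})}\Big)^{1/p}F_{P^{(g)}}.
\]
For fixed $g$, the bound \eqref{eq:decay} shows that
\[
\sum_P\frac{v(P)}{v(P^{(g)})}F_{P^{(g)}}^p=\sum_QF_Q^p\sum_{P\in\ch^g(Q)}\frac{v(P)}{v(Q)}\lesssim2^{-cg}\|F\|_{\ell^p}^p.
\]
Since $\|\cdot\|_{\ell^p}^{\min(p,1)}$ is subadditive, we can sum in $g$ and obtain $\|\Psi\|_{\ell^p}\lesssim\|F\|_{\ell^p}\leq\prod_j\|F_j\|_{\ell^{p_j}}$. Now \eqref{eq:seq} completes the proof.
\end{proof}

\begin{rem}
Under the additional hypothesis of the earlier papers, $X_\nu$ is the space used there. Suppose that $\mu\in A_\infty$, and that $\nu=\mu^{1+\alpha/d}$ if $r\geq p$, or $\nu=\mu^{1-1/s}$ with $s>1$ if $r<p$. Then, respectively,
\[
\|b\|_{X_\nu}\sim\sup_Q\frac{\int_Q|b-\ave b_Q|}{\mu(Q)^{1+\alpha/d}},\qquad
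\|b\|_{X_\nu}\sim\Big\|\sup_Q\frac{1_Q}{\mu(Q)}\int_Q|b-\ave b_Q|\Big\|_{L^s(\mu)}.
\]
Indeed, Chebyshev's inequality and \eqref{eq:formula} give
\[
\mosc(b;Q)|Q|\lesssim\int_Q|b-\ave b_Q|\lesssim\sum_{P\in\scrF,\,P\subset Q}\frac{\mosc(b;P)}{\mu_P}\mu(P).
\]
In the first case the sum is $\lesssim\|b\|_{X_\nu}\mu(Q)^{1+\alpha/d}$. In the second it is $\lesssim\int_Q(M^\#_\mu b)\mu$, and the maximal theorem for $\mu$ applies. Finally, the proof of Lemma \ref{lem:select}, with level sets measured by $\mu$, shows that $\|M^\#_\mu b\|_{L^s(\mu)}\sim\|M^\#_\nu b\|_{L^s}$.
\end{rem}

\section{The case \texorpdfstring{$\theta_i\leq0$}{theta<=0}}

We return to unweighted spaces. Here the obstruction lies at infinity: a single oscillation of $b_1$ is seen by the commutator at all larger scales.

\begin{prop}\label{prop:rigid}
Let $K$ and $U$ be as in Section \ref{sec:test}, let $1\leq p_j\leq\infty$, and suppose that $U:\prod_jL^{p_j}\to Y$ has norm $N<\infty$.
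\begin{enumerate}[(i)]
\item If $\theta_1<0$ and $Y=L^{r,\infty}$, then $b_1$ is constant.
\item If $\theta_1=0$ and $Y=L^{r,\infty}$, then $\|b_1\|_{\dot L^{kp_1'}}^k\lesssim N$.
\item If $\theta_1=0$ and $Y=L^r$, then $b_1$ is constant.
\end{enumerate}
\end{prop}

\begin{proof}
Write $b=b_1$. Let $0\leq h\in L^\infty$ vanish outside a cube $Q$. Proposition \ref{prop:local}, with $h_1=h$ and $G_j=Q^j$, gives
\begin{equation}\label{eq:single}
\inf_c\int|b-c|^kh\lesssim N|Q|^{\theta_1}\|h\|_{L^{p_1}}.
\end{equation}
For (i), take $h=1_R$ for a fixed cube $R$ and let $|Q|\to\infty$. Then $b$ is constant on every cube $R$.

For (ii), let $h$ be as above with $\|h\|_{L^{p_1}}\leq1$, and apply \eqref{eq:single} to $h+|Q|^{-1/p_1}1_Q$. We find a constant $c$ with
\[
\int|b-c|^kh\lesssim N,\qquad|Q|^{1/p_1'}|\ave b_Q-c|^k\lesssim N.
\]
Since $\int h\leq|Q|^{1/p_1'}$, it follows that $\int|b-\ave b_Q|^kh\lesssim N$. The supremum over $h$ gives $\|b-\ave b_Q\|_{L^{kp_1'}(Q)}^k\lesssim N$. Now let $Q$ increase to $\R^d$ as in Lemma \ref{lem:classical}.

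For (iii), fix a cube $R$ and an integer $L\geq1$, and put $\Delta=\inf_c\int_R|b-c|^k$. The cubes $Q=2^mR$, $1\leq m\leq(k+1)L$, form a $\frac12$-sparse collection. Let $G_Q$ be the sets of Lemma \ref{lem:overlap} with $\delta=\gamma/2$. In each $Q$, apply Proposition \ref{prop:local} with $h_1=1_R$ and $h_j=1_{Q^j\cap G_Q}$ for $j\geq2$. The list of possible functions $f_1$ does not depend on $Q$. So some $L$ of the cubes share the same $f_1$, and we keep only these.

For $j\geq2$, multiply the $j$th test function by $|Q|^{-1/p_j}$ and call the result $f_{j,Q}$. Since $1+\sum_{j\geq2}1/p_j=1/r$, we have
\[
|f_{j,Q}|\leq|Q|^{-1/p_j}1_{G_Q},\qquad|U(f_1,f_{2,Q},\dots,f_{n,Q})|\gtrsim\Delta|Q|^{-1/r}1_{E_Q},
\]
where $E_Q\subset G_Q$ and $|E_Q|\geq\gamma|Q|/2$. Apply Lemma \ref{lem:signs} to the $(n-1)$-linear map $U(f_1,\cdot)$; for $n=1$ no signs are needed. By bounded overlap,
\[
\Delta L^{1/r}\lesssim N|R|^{1/p_1}\prod_{j\geq2}L^{1/p_j}=N|R|^{1/p_1}L^{1/r-1}.
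\]
Letting $L\to\infty$ gives $\Delta=0$. Hence $b$ is constant.
\end{proof}

Together with the previous section, this covers every $r>0$.

\begin{thm}\label{thm:full}
Let $1<p_j\leq\infty$, $p<\infty$, $0<r<\infty$ and $b_j\in L^k_{\loc}(\R^d;\C)$. Let $T$ be an $n$-linear CZO that is non-degenerate in each slot $i$ with $b_i\neq0$. Then
\[
\|\Cb\|_{\prod_jL^{p_j}\to L^r}\sim\sum_{i=1}^n\|b_i\|_{Z_i}^k,\qquad
Z_i=\begin{cases}
\dot C^{0,\alpha},&r>p,\\
\BMO,&r=p,\\
\dot L^s,&r<p,\ \theta_i>0,\\
\const,&\theta_i\leq0.
\end{cases}
\]
\end{thm}

\begin{proof}
If some $b_i$ with $\theta_i\leq0$ is not constant, then both sides are infinite by Proposition \ref{prop:rigid}. Otherwise we may replace all these $b_i$ by zero. We then apply Theorem \ref{thm:weighted} with all weights equal to $1$, and Lemma \ref{lem:classical}. Note that $s>kp_i'\geq1$ when $r<p$ and $\theta_i>0$.
\end{proof}

\section{Extension to weak type bounds and rough kernels}

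For $r\geq p$ and $p_j>1$, the weak and strong type norms are comparable by Proposition \ref{prop:lower} and Theorem \ref{thm:weighted}. In the super-diagonal case they differ. Here we can also allow $p_j=1$.

\begin{thm}\label{thm:weak}
Let $1\leq p_j\leq\infty$ and $0<r<p<\infty$, and let $\vec b$ and $T$ be as in Theorem \ref{thm:full}. Then
\[
\|\Cb\|_{\prod_jL^{p_j}\to L^{r,\infty}}\sim\sum_{i=1}^n\|b_i\|_{Z_i}^k,\qquad
Z_i=\begin{cases}
\dot L^{s,\infty},&\theta_i>0,\\
\dot L^s,&\theta_i=0,\\
\const,&\theta_i<0.
\end{cases}
\]
\end{thm}

\begin{proof}
For $\theta_i>0$, the lower bound follows from Proposition \ref{prop:lower} and Lemma \ref{lem:classical}. For $\theta_i\leq0$ it is Proposition \ref{prop:rigid}, since $\theta_i=0$ means $s=kp_i'$.

For the upper bound, we first recall the known estimate (compare \cite{LOPTT})
\begin{equation}\label{eq:CF}
\|T(\vec g)\|_{L^{q,\infty}}\lesssim\|\Phi\|_{L^{q,\infty}},\qquad\Phi=\prod_jMg_j,\quad g_j\in L^1_c,\quad0<q<\infty.
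\end{equation}
Indeed, for $0<\delta<\min(q,1)$, Lemma \ref{lem:sparse} gives $|T(\vec g)|^\delta\lesssim\sum_{Q\in\scrS}\ave{\Phi^\delta}_Q1_Q$ on arbitrarily large cubes, and sparse operators are bounded on $L^{q/\delta,\infty}$.

By homogeneity we may assume $\sum_i\|b_i\|_{Z_i}^k\leq1$. After subtracting constants, $\|b_i\|_{L^{s,\infty}}\leq2$ for all $i$, with $\|b_i\|_{L^s}\leq2$ if $\theta_i=0$, and $b_i=0$ if $\theta_i<0$. Consider a non-zero term of \eqref{eq:expand}. Set $g_j=b_j^{l_j}f_j$ and $1/q_j=1/p_j+l_j/s$. We claim that
\[
\|Mg_j\|_{L^{q_j,\infty}}\lesssim\|f_j\|_{L^{p_j}},
\]
where $L^{\infty,\infty}=L^\infty$. This is clear if $l_j=0$. If $l_j>0$, then $\theta_j\geq0$ and so $1\leq q_j<\infty$. If $q_j>1$, we use H\"older's inequality in weak spaces and the boundedness of $M$ on $L^{q_j,\infty}$. If $q_j=1$, then $l_j=k$ and $\theta_j=0$, so that $\|g_j\|_{L^1}\lesssim\|f_j\|_{L^{p_j}}$ and the weak type $(1,1)$ bound applies. This proves the claim. Since $1/r=l_0/s+\sum_j1/q_j$, we conclude by \eqref{eq:CF} and H\"older's inequality in weak spaces.
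\end{proof}

Theorem \ref{thm:main} is the case $n=2$, $k=1$ of Theorems \ref{thm:full} and \ref{thm:weak}, with $\vec b=(b,0)$ or $\vec b=(0,b)$.

Our lower bounds used only the representation \eqref{eq:rep}. For rough kernels we therefore have the following.

\begin{thm}\label{thm:rough}
Let $K$ be a rough kernel with $0\neq\Omega\in L^1(\mathbb S^{nd-1})$, and let $\vec b=(b,0,\dots,0)$ with $b\in L^k_{\loc}(\R^d;\C)$. The lower bounds of Theorems \ref{thm:weighted}, \ref{thm:full} and \ref{thm:weak} hold for every $n$-linear map $U$ that satisfies \eqref{eq:rep}.

Conversely, let $r<p$ and $\theta_1>0$. Suppose that $T$ is bounded from $L^{q_1}\times L^{p_2}\times\dots\times L^{p_n}$ to $L^q$ whenever
\[
\frac1{q_1}-\frac1{p_1}=\frac1q-\frac1p=\frac ls,\qquad l=0,\dots,k.
\]
Then $\|\Cb\|_{\prod_jL^{p_j}\to L^r}\lesssim\|b\|_{\dot L^s}^k$.
\end{thm}

\begin{proof}
Propositions \ref{prop:lower} and \ref{prop:rigid} include rough kernels. For the converse, subtract a constant from $b$ and apply H\"older's inequality twice to each term $b^{k-l}T(b^lf_1,f_2,\dots,f_n)$.
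\end{proof}

For $n=2$ and $1<p_1,p_2<\infty$, the boundedness assumption holds for the principal value operator of every $\Omega\in L^\infty$ with mean zero, by \cite{GHH}.

\begin{rem}
The lower bounds hold for the iterates of the full commutator, but they can fail for the individual mixed terms of these iterates. Let $d=1$ and $n=2$, and let $\Omega\neq0$ be smooth, odd and supported in $\{z_1z_2<0\}$. The principal value operator $T$ is a non-degenerate CZO, and its kernel vanishes unless $x$ lies between $y_1$ and $y_2$. For $b=1_{(0,\infty)}$ and such points, $(b(x)-b(y_1))(b(x)-b(y_2))=0$. Hence $[b,[b,T]_1]_2=0$, although $b$ is not constant.
\end{rem}

Proposition \ref{prop:rigid} and Theorem \ref{thm:weak} allow some $p_j=1$, while Theorem \ref{thm:weighted} does not. We have not characterized the strong type bounds at these endpoints when $\theta_i>0$, and we leave this as an open problem.

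\end{document}
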